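\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\K{\mathbb K}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cN{\mathcal N}\def\cI{\mathcal I}\def\eps{\varepsilon}

\title[Zero entropy and the CLT on every manifold]
{Smooth zero entropy diffeomorphisms satisfying the classical central limit theorem on every manifold of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every closed connected manifold of dimension at least three carries a volume preserving $C^\infty$ diffeomorphism which has zero topological entropy and satisfies the classical central limit theorem.
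\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold, orientable or not, and maps and vector fields on it are $C^\infty$. A \emph{volume} is a smooth positive density, and a system is \emph{conservative} if it preserves a volume. We write $S_N$ for ergodic sums and $\mu(A)=\int A\,d\mu$. The following property comes from \cite{DDKN}.

\begin{definition}
A diffeomorphism preserving a volume $\mu$ of mass one satisfies the \emph{classical CLT} if, for every $A\in C^\infty(M)$,
$$\frac{S_NA-N\mu(A)}{\sqrt N}\Rightarrow\cN(0,\sigma^2(A)),$$
and $\sigma^2(A)>0$ for some $A$. For flows, sums are replaced by integrals.
\end{definition}

This property does not force positive entropy. Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN} gave zero entropy examples of class $C^r$, in a dimension that grows with $r$. Dolgopyat, Fayad and Kanigowski \cite{DFK} gave an analytic flow of zero metric entropy. They asked for a $C^\infty$ diffeomorphism, and for an analytic flow of zero topological entropy. Colbrook and Stepaniants \cite{CS} answered both questions on one five-dimensional manifold. All these examples are built from skew products with exponentially mixing fibers, which confines them to very special manifolds.

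It is natural to ask which manifolds support the CLT at all. Every manifold of dimension at least two has a conservative Bernoulli diffeomorphism \cite{BFK}, but that construction yields no limit theorem. On oriented surfaces there are examples with the CLT in finite smoothness \cite{PSS}. One of the open problems of \cite{DDKN} asks for a $C^\infty$ example on every manifold of dimension at least two, with no condition on the entropy. We solve it in all dimensions $n\ge3$, and with zero entropy.

\begin{Main}\label{A}
Let $M$ be a closed connected manifold of dimension $n\ge3$ and let $\mu$ be a volume of mass one. Then $M$ has a $C^\infty$ diffeomorphism which preserves $\mu$, has zero topological entropy, and satisfies the classical CLT.
\end{Main}

Our diffeomorphisms are time-one maps of flows whose own ergodic integrals are too small to be seen at the scale $\sqrt T$.

\begin{Main}\label{B}
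Every closed connected manifold of dimension $n\ge3$ carries a flow $(\Phi_t)$, preserving a volume $\mu$ of mass one, such that
\begin{enumerate}
\item $\Phi$ has zero topological entropy;
\item $T^{-1/2}\int_0^TA\circ\Phi_t\,dt\Rightarrow0$ for every smooth $A$ with $\mu(A)=0$;
\item the map $\Phi_1$ satisfies the classical CLT.
\end{enumerate}
\end{Main}

Theorem \ref{A} follows because any two volumes of mass one are diffeomorphic \cite{Mo}. Also, the flow $(p,\theta)\mapsto(\Phi_tp,\theta+t)$ on $M\times\T$ is the suspension of $\Phi_1$. So there are flows of zero topological entropy with the classical CLT already in dimension four. Our method does not cover surfaces, and unlike \cite{DFK,CS} it does not give analytic examples.

The proof has a topological part and a probabilistic part. The usual way to move dynamics to an arbitrary manifold is to slow it down to infinite order near a singular set. This creates very long delays, which we cannot afford. Instead we start from a periodic flow on the torus and change the manifold by inserting plugs that cause only logarithmic delays. One family of plugs performs surgeries, and a second one changes the cobordism class. Plugs with matched ends go back to Wilson \cite{Wi}. G.~Kuperberg \cite{Ku} used twisted conservative plugs to reach all three-manifolds, and our way of inserting a translation is a variant of his. Conservative surgeries with equilibria also appear in \cite{JZ}. The scheme of surgeries together with cobordism generators is that of Gromov and Lawson for positive scalar curvature \cite{GL}.

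No mixing fiber is available, so the Gaussian law needs another source. As in \cite{DFK}, we use close visits to degenerate fixed points of Kochergin type \cite{Ko}. Here the fixed points fill a torus of codimension two, and we make a random smooth time change along it. Different close visits then delay the orbit by independent amounts, and this decorrelates the positions at integer times. A time change is also used in \cite{CS} to pass from a flow to a map.

Section \ref{crit} gives a criterion for the CLT. Section \ref{constr} describes the construction and reduces Theorem \ref{B} to three propositions. Two of them are proved in Section \ref{tech}, and the topological one in Section \ref{top}. The appendices treat the positivity of the variance and the cobordism generators.

We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$.

\section{CLT for random families of transformations}\label{crit}

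Let $\phi$ be a random parameter. For each $\phi$, let $T=T_\phi$ preserve a fixed probability measure $\lambda$ and let $F=F_\phi$ be a real function, both measurable in $\phi$. We write $E_\phi$ for the expectation in $\phi$ and $\E$ for the joint expectation. The $L^p$ norms of $\lambda$ and $\E$ are $|\cdot|_p$ and $\|\cdot\|_p$. Put
$$K=K(N)=\exp\big((\ln N)^{2/3}\big),\qquad [F]=\sup_NN^{-1/2}|S_NF|_2 .$$

\begin{definition}
The pair $(T,F)$ is \emph{separating} if there are constants $C_k$, $k\ge1$, such that:
\begin{enumerate}
\item[$R1$.] $\|F\|_k\le C_k$;
\item[$R2$.] $\big|\E\prod_{l=1}^kF\circ T^{i_l}\big|\le C_kN^{-k}$ whenever $i_1,\dots,i_k\in[0,N]$ and $|i_1-i_l|\ge N/K(N)$ for all $l>1$;
\item[$R3$.] for almost every $\phi$, all positive powers of $T$ are ergodic.
\end{enumerate}
\end{definition}

\begin{proposition}\label{clt}
Let $(T,F)$ be separating. Then $E_\phi[F]^2\le C$, where $C$ depends only on the constants $C_k$. For almost every $\phi$, the limit $\sigma^2(F)=\lim N^{-1}|S_NF|_2^2$ exists and $S_NF/\sqrt N\Rightarrow\cN(0,\sigma^2(F))$.
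\end{proposition}

\begin{proof}
We apply the method of moments to blocks. The estimates below depend on $(T,F)$ only through the $C_k$.

\emph{Step 1. A rough bound.} Fix an even $k$ and let $u(N)=1+\max_{L\le N}L^{-k/2}\|S_LF\|_k^k$. Cut $[0,N)$ into $J\le K+1$ consecutive blocks of length $L=\lceil N/K\rceil$, the last one possibly shorter, and expand $(S_NF)^k$. By $R2$, the $k$-tuples of blocks in which some block is neither equal nor adjacent to another one contribute $O(1)$ in total. There are $O(J^{k/2})$ other tuples, and by H\"older's inequality each contributes at most $u(L)L^{k/2}$. Hence $u(N)\le Cu(\lceil N/K(N)\rceil)$ for large $N$. Each such step lowers $(\ln N)^{1/3}$ by at least $1/4$, so
\begin{equation}\label{rough}
\|S_NF\|_k\le C\sqrt N\exp\big(C(\ln N)^{1/3}\big).
\end{equation}

\emph{Step 2. Blocks.} For $j\to\infty$ put
$$L=2^j,\qquad J=2^{\lfloor\sqrt j\rfloor},\qquad Y_l=L^{-1/2}(S_LF)\circ T^{lL}.$$
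By \eqref{rough}, $\|Y_l\|_p\le J^{o(1)}$ for each $p$. Call a product $Y_{l_1}\cdots Y_{l_k}$ \emph{unmatched} if some index occurs exactly once. If its indices are less than $J^3$, its expectation is $O(J^{-q})$ for every $q$. Indeed, take $N=J^3L$ and delete the first and last $\lceil N/K(N)\rceil$ terms of the block that occurs once. Since $K(N)$ grows faster than every power of $J$, the error is $O(J^{-q})$ by \eqref{rough}. Condition $R2$ applies to what remains.

Let $J'\le J^2$. Let $W$ be a combination, with bounded coefficients, of unmatched products of a fixed degree in $Y_0,\dots,Y_{J'-1}$. Assume that $\|W\|_p\le J^{o(1)}$ for each $p$. Then
\begin{equation}\label{avg}
\bar W=\frac1J\sum_{l<J}W\circ T^{lJ'L}\qquad\text{satisfies}\qquad\|\bar W\|_p\le J^{-1/2+o(1)}.
\end{equation}
To see this, expand $\bar W^p$ for even $p$. A term in which some $l$ occurs once is a combination of $J^{O(1)}$ unmatched products, so it is negligible. There are $O(J^{p/2})$ other terms.

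\emph{Step 3. The variance.} For $j\le j'$ let $Q(j,j')$ be the average of $Y_l^2$ over $0\le l<2^{j'-j}$, for blocks of length $2^j$. Take $W=Y_0Y_1$ and $J'=2$, and put $\eps_{j,p}=|\bar W|_p$. By \eqref{avg}, $\sum_jE_\phi\,\eps_{j,p}<\infty$. If $j'>j+\lfloor\sqrt j\rfloor$, then $Q(j+1,j')-Q(j,j')$ is an average of translates of $\bar W$. So its norm in $L^p(\lambda)$ is at most $\eps_{j,p}$.

In particular, the numbers $\sigma_j^2=2^{-j}|S_{2^j}F|_2^2$ satisfy $|\sigma_{j+1}^2-\sigma_j^2|\le\eps_{j,2}$. They converge almost surely to some $\sigma^2$, and $E_\phi\sup_j\sigma_j^2\le C$. Writing $N$ in base two gives $[F]\le C\sup_j\sigma_j$, which proves the first claim.

Now let $j'=j+\lfloor\sqrt j\rfloor$ and fix $j_0$. We have $|Q(j,j')-Q(j_0,j')|_p\le\sum_{i\ge j_0}\eps_{i,p}$. By $R3$ and the ergodic theorem, $Q(j_0,j')\to\sigma_{j_0}^2$ in $L^p(\lambda)$. Letting $j_0\to\infty$, we get almost surely
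\begin{equation}\label{lln}
\frac1J\sum_{l<J}Y_l^2\longrightarrow\sigma^2\quad\text{in every }L^p(\lambda),\ p<\infty.
\end{equation}

\emph{Step 4. Moments.} Fix integers $b,k\ge1$. Put $J'=bJ$, $S=J'^{-1/2}\sum_{l<J'}Y_l$ and $Q=J'^{-1}\sum_{l<J'}Y_l^2$. Let $g_k$ be the $k$-th moment of $\cN(0,1)$. Then
$$S^k=g_kQ^{k/2}+W+R,$$
where $W$ collects the unmatched products. The remainder $R$ consists of $O(J^{(k-1)/2})$ products with coefficients $O(J^{-k/2})$, so $\|R\|_p\le J^{-1/2+o(1)}$. By \eqref{rough}, $\|W\|_p\le J^{o(1)}$, and \eqref{avg} gives $E_\phi|\int W\,d\lambda|\le J^{-1/2+o(1)}$. These bounds are summable in $j$. Together with \eqref{lln} they show that $\int S^kd\lambda\to g_k\sigma^k$ almost surely.

Here $S=S_NF/\sqrt N$ with $N=b2^{j'}$, and $j'$ increases by at most two at a time. Using $b$ and $2b$, we obtain the CLT and the convergence of the variance along $N=b2^i$, for every fixed $b$. Given $b_0$, any large $N$ is of the form $b2^i+N'$ with $b_0\le b<2b_0$ and $0\le N'\le N/b_0$. Since $|S_{N'}F|_2\le[F]\sqrt{N/b_0}$ and $b_0$ is arbitrary, the proposition follows.
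\end{proof}

\section{Construction of the flow}\label{constr}

\subsection{Overview of the construction}

Let $d=n-1$. Our \emph{model} is the vector field $\partial_t$ on $\T^d\times\T$, with coordinates $(x,t)$ and Lebesgue measure. Let $J_+=[0,\frac12]$ and $J_-=[\frac12,1]$, and let $I_\pm\subset\T$ be their closed $\frac1{10}$-neighborhoods. Define five \emph{boxes} $B_0,\dots,B_4$ by the condition $\frac j5\le t\le\frac j5+\frac1{10}$ together with, respectively,
$$x_1\in I_+,\qquad x_1\in I_+,\qquad x_1\in I_-,\qquad x_2\in I_+,\qquad x_2\in I_- .$$
Each box is a rectangle times $\T^{n-2}$. Let $B$ be their union. Fix a closed neighborhood $U$ of $B$ which is a disjoint union of five copies of $D^2\times\T^{n-2}$.

A \emph{marked manifold} is a closed $n$-manifold together with an embedding of $U$ whose complement is connected. Since $U$ embeds in $\R^n$ as a tubular neighborhood of a submanifold of codimension two, every $M$ can be marked.

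\begin{definition}
A conservative flow on a marked manifold is \emph{transparent} if:
\begin{enumerate}
\item[$M1$.] on $U$, the vector field and the volume are those of the model;
\item[$M2$.] an orbit that leaves $B$ either never comes back, or next meets $B$ at the same point as the orbit of the model does;
\item[$M3$.] the duration $\tau$ of this excursion, as a function on the top faces of the boxes, lies in every $L^p$, $p<\infty$, and almost every point outside $B$ lies on an excursion;
\item[$M4$.] the flow has finitely many fixed points and zero topological entropy.
\end{enumerate}
\end{definition}

\begin{proposition}\label{exist}
Every marked manifold of dimension $n\ge3$ carries a transparent flow.
\end{proposition}

Fix such a flow on $M$, with volume $\mu_0$. All further changes take place inside the boxes. We first turn the return map into a translation, and then change time.

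\subsection{Inserting the translation}

Use coordinates $(y,t)$ on the rectangle of $B_j$, where $y=x_1$ for $j\le2$ and $y=x_2$ for $j\ge3$. At mid-height of the rectangle we mark \emph{stopping points}. In $B_0$ there is one, at $y=0$. In a box defined by $I_\pm$ with $j\ge1$ there are two, at the ends of $J_\pm$.

Fix a smooth nondecreasing function $\psi$ with $\psi(s)=s$ near $0$ and $\psi(s)=1$ for $s\ge10^{-4}$. Put
$$H=y_*+(y-y_*)\,\psi\big((y-y_*)^2+(t-t_*)^2\big)$$
within distance $1/100$ of a stopping point $(y_*,t_*)$, and $H=y$ elsewhere. Then $\partial_yH>0$ except at the stopping points. Let $Z=\partial_yH\,\partial_t-\partial_tH\,\partial_y$. An orbit of $Z$ entering the rectangle either tends to a stopping point, or crosses the rectangle and leaves with the same value of $y$. Near a stopping point, moved to the origin, we have
\begin{equation}\label{local}
H=y(y^2+t^2),\qquad\dot t=t^2+3y^2,\qquad\dot y=-2ty,\qquad Z\big(\arg(t+iy)\big)=-3y.
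\end{equation}

For $j\ge1$ choose a smooth map $\vartheta$ to $\T$, defined on the rectangle minus the two stopping points. We require it to vanish near the boundary and to equal $\pm\frac1{2\pi}\arg$ near the two points, with opposite signs. By \eqref{local}, $Z\vartheta$ extends to a smooth function. With the right choice of signs, its integral along a crossing orbit is $1$ if the orbit passes between the two points, and $0$ otherwise.

For $\alpha\in[0,1]^d$ put $\alpha'=(0,\alpha_2,\dots,\alpha_d)$ and $\alpha''=(\alpha_1,0,\dots,0)$. Let $X_\alpha$ be the transparent field outside $B$, and inside $B$ let
$$X_\alpha=\begin{cases}Z&\text{in }B_0,\\ Z+(Z\vartheta)\,\alpha'\cdot\partial_x&\text{in }B_1\cup B_2,\\ Z+(Z\vartheta)\,\alpha''\cdot\partial_x&\text{in }B_3\cup B_4.\end{cases}$$
This field is smooth and preserves $\mu_0$. Denote its flow by $\Psi_s$. Let $\Sigma$ be the union of the top face of $B_3$ over $\{x_2\in\operatorname{int}J_+\}$ and the top face of $B_4$ over $\{x_2\in\operatorname{int}J_-\}$. We identify $\Sigma$, up to a null set, with $\T^d$.

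\begin{lemma}\label{basic}
The flow $\Psi$ is isomorphic to the special flow over $x\mapsto x+\alpha$ under the return time $r_0$ to $\Sigma$. The length $\ell(x)$ of the orbit segment from $x\in\Sigma$ to its first return lies in every $L^p$, $p<\infty$. If $\rho>0$ is smooth and equals $1$ outside $B$, then the flow of $X_\alpha/\rho$ has zero topological entropy.
\end{lemma}

\begin{proof}
By $M2$, an orbit from $\Sigma$ that returns has been translated once by $\alpha'$ and once by $\alpha''$. With $M3$ this gives the first claim.

By \eqref{local}, near a stopping point both $t$ and $\arg(t+iy)$ are monotone along an orbit, and $y$ changes direction once. So crossings of the boxes have bounded length. The length of an excursion is $O(\tau)$, and the second claim follows from $M3$.

An ergodic invariant measure for $X_\alpha/\rho$ is of one of three kinds. It may sit at a fixed point. It may be carried by orbits that avoid $B$, and then it has zero entropy by $M4$. Otherwise almost every orbit meets $\Sigma$ infinitely often, and the entropy vanishes by Abramov's formula. The variational principle finishes the proof.
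\end{proof}

\subsection{Choosing the frequency}

For $A\in C^\infty(M)$ let $f_A(x)=\int_0^{r_0(x)}A(\Psi_sx)\,ds$, so that $\int f_A=\mu_0(A)$.

\begin{proposition}\label{dev}
For almost every $\alpha$ the following holds. For every $A\in C^\infty(M)$, the ergodic sums over $x\mapsto x+\alpha$ satisfy $|S_Nf_A-N\mu_0(A)|_2=o(\sqrt N)$.
\end{proposition}

We fix such an $\alpha$, with $1,\alpha_1,\dots,\alpha_d$ rationally independent, which also satisfies:
\begin{enumerate}
\item[$D1$.] $q\,\|q\alpha_1\|\,\|q\alpha_2\|\ge c\ln^{-3}(2q)$ for all $q\ge1$ and some $c>0$;
\item[$D2$.] uniformly over products $\Pi$ of two arcs, the number of $0\le i<N$ with $(i\alpha_1,i\alpha_2)\in\Pi$ is $N\operatorname{Leb}(\Pi)+O(\ln^4(2N))$.
\end{enumerate}
Both conditions have full measure: $D1$ by the Borel--Cantelli lemma, and $D2$ by Schmidt's theorem \cite{Sch}.

\subsection{Choosing the time change}

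Fix a smooth function $\eta$ supported in $[-2,2]$, with $\int\eta=0$ and $\eta=1$ on $[0,1]$. Let $\eta_{j,b}$ be the periodization of $\eta(2^jz-b)$. Let $\zeta_{j,b}$ be independent random variables with a common smooth density supported in $[-1,1]$. Put
$$\phi(z)=c_0\sum_{j\ge3}\ \sum_{0\le b<2^j}e^{-j^{5/4}}\zeta_{j,b}\,\eta_{j,b}(z),\qquad z\in\T .$$
This function is always $C^\infty$. We choose $c_0>0$ so that $|\phi|\le\frac12$.

Let $0\le\chi(y,t)\le1$ be a smooth function which equals $1$ near the stopping point of $B_0$ and is supported within distance $1/100$ of it. Put $\rho=1+\phi(x_2)\chi$ in $B_0$ and $\rho=1$ elsewhere. Let $\Phi$ be the flow of $X_\alpha/\rho$. It preserves the normalization $\mu$ of $\rho\mu_0$.

Let $g(y)$ be the integral of $\chi$ along the orbit of $Z$ entering at $y$, extended by zero to $\T$. The return time of $\Phi$ to $\Sigma$ is
$$r=f_\rho=r_0+G,\qquad G(x)=\phi(x_2)\,g(x_1).$$
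For $0\le s\le r_0(x)$ we have $\Psi_sx=\Phi_{t(x,s)}x$, where
$$t(x,s)=s+u(x,s)\,G(x)$$
and $u(x,s)\in[0,1]$ does not depend on $\phi$.

\begin{proposition}\label{anti}
For all $k,w_0,q$ there is $C$ with the following property. Let $w$ be a function on $\{0,\dots,N\}$, with $|w|\le w_0$, which is constant on each of at most $2k+1$ intervals forming a partition. Suppose that $|w|\ge1$ on an interval of at least $N/(2K(N))$ integers. Then for every integer $m\ge1$ and almost every $x$,
$$\Big|E_\phi\,e\Big(m\sum_iw(i)\,G(x+i\alpha)\Big)\Big|\le CN^{-q}.$$
\end{proposition}

On $\T^d\times\T$, with Lebesgue measure $\lambda$, consider
$$T(x,\theta)=(x+\alpha,\ \theta+r(x)).$$
For $A\in C^\infty(M)$ and $m\ge1$ define
\begin{align*}
F_m^A(x,\theta)&=-\frac1\pi\int_0^{r_0(x)}\sin\big(2\pi m(\theta+t(x,s))\big)\,(X_\alpha A)(\Psi_sx)\,ds,\\
\Lambda_A(x)&=\int_0^{r_0(x)}|X_\alpha A|(\Psi_sx)\,ds\le\|A\|_{C^1}\,\ell(x).
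\end{align*}

\begin{corollary}\label{sep}
If $F$ is a finite real combination of the functions $F_m^A$, $m\ge1$, then $(T,F)$ is separating. For $F=F_m^A$ with $\|A\|_{C^1}\le1$, the constants $C_k$ do not depend on $m$ or $A$. Moreover, with $C$ independent of $A$,
\begin{equation}\label{two}
\big|\E\big(F_1^A\cdot F_1^A\circ T^N\big)\big|\le CN^{-2}|\Lambda_A|_2^2 .
\end{equation}
\end{corollary}

\begin{proof}
Condition $R1$ follows from Lemma \ref{basic}. For $R2$ we may assume that $N$ is large. Write the sines as exponentials. Then $\prod_lF\circ T^{i_l}$ is a finite combination of integrals, over $s_1,\dots,s_k$, of
$$\prod_l(X_\alpha A)\big(\Psi_{s_l}(x+i_l\alpha)\big)\cdot e\Big(\theta\sum_lm_l+\beta+\sum_{i\ge0}w(i)\,G(x+i\alpha)\Big).$$
Here the $m_l$ are nonzero integers, $\beta$ does not depend on $\theta$ or $\phi$, and
$$w(i)=\sum_{l:\,i_l>i}m_l+\sum_{l:\,i_l=i}u(x+i_l\alpha,s_l)\,m_l .$$
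The integral in $\theta$ vanishes unless $\sum m_l=0$. In that case $w=0$ outside $[\min i_l,\max i_l]$. The values of $w$ on the two sides of $i_1$ are integers that differ by $m_1$. So one of them is nonzero, and it is kept on at least $N/K-1$ consecutive integers in $[0,N]$. By Proposition \ref{anti}, the joint expectation is at most
$$CN^{-k}\int\prod_l\Lambda_A(x+i_l\alpha)\,dx .$$
This gives $R2$ and \eqref{two}. When all $m_l=\pm m$, we apply the proposition to $w/m$, so the constants are uniform.

The same computation shows that $\E(\bar\xi\cdot\xi\circ T^N)\to0$ for each character $\xi$ of $\T^d\times\T$ that depends on $\theta$. So the ergodic averages of $\xi$ under any power $T^L$ tend to zero in $\|\cdot\|_2$. By the mean ergodic theorem, for almost every $\phi$ all $T^L$-invariant functions in $L^2(\lambda)$ are orthogonal to these characters. They therefore depend on $x$ alone and are constant. This is $R3$.
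\end{proof}

\subsection{Proof of Theorem \ref{B}}

Item (1) is in Lemma \ref{basic}. Let $A$ be smooth with $\mu(A)=0$. Write a $\mu$-random point as $p=\Phi_vx$, with $x\in\Sigma$ and $0\le v<r(x)$, and put $\theta=-v$ mod $1$. The law of $(x,\theta)$ is absolutely continuous with respect to $\lambda$.

Let $N'=\lfloor N/\int r\rfloor$ and $t'=S_{N'}r(x)$. Write $o_P(\sqrt N)$ for terms that tend to zero in probability after division by $\sqrt N$. Proposition \ref{dev}, applied to $\rho$ and to $\rho A$, gives
$$t'=N+o_P(\sqrt N),\qquad\int_0^{t'}A(\Phi_tx)\,dt=S_{N'}f_{\rho A}(x)=o_P(\sqrt N).$$
Since $A$ is bounded, item (2) follows.

Put $a(t)=A(\Phi_tx)$. Up to $o_P(\sqrt N)$, the sum $\sum_{j<N}A(\Phi_jp)$ equals the sum of $a(t)$ over those $t\in[0,t')$ with $t+\theta\in\Z$. By the Euler--Maclaurin formula, the latter is
$$\int_0^{t'}a(t)\,dt+\int_0^{t'}\Big(\{t+\theta\}-\frac12\Big)a'(t)\,dt+O(1).$$
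Split the second integral at the returns to $\Sigma$, and use $\{t\}-\frac12=-\sum_{m\ge1}\sin(2\pi mt)/(\pi m)$. We obtain
\begin{equation}\label{red}
\sum_{j<N}A(\Phi_jp)=S_{N'}F^A(x,\theta)+o_P(\sqrt N),\qquad F^A=\sum_{m\ge1}\frac1mF^A_m,
\end{equation}
where the ergodic sum on the right is taken over $T$.

Let $(A_\nu)_{\nu\ge1}$ be a real orthonormal basis of eigenfunctions of a Laplacian on $M$. Their $C^n$ norms grow polynomially in $\nu$, and the coefficients of a smooth function decay faster than any power of $\nu$. By Proposition \ref{clt} and Corollary \ref{sep}, there is $c$ such that for almost every $\phi$
\begin{equation}\label{nuc}
\sum_{\nu,m}\nu^{-c}m^{-2}\big[F_m^{A_\nu}\big]^2<\infty .
\end{equation}
Also, for almost every $\phi$, Proposition \ref{clt} holds for all the countably many functions $\sum_{m\le m_0}m^{-1}F_m^{A'}$, where $A'$ is a finite rational combination of the $A_\nu$. Fix $\phi$ with these properties and with $T$ ergodic.

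Ergodic sums belonging to different $m$ are orthogonal, because of their dependence on $\theta$. So \eqref{nuc} and the Cauchy--Schwarz inequality show that, for every smooth $A$, the function $F^A$ is a limit of these special functions in the seminorm $[\cdot]$. Hence $\sigma^2(F^A)=\lim N^{-1}|S_NF^A|_2^2$ exists, and $S_NF^A/\sqrt N\Rightarrow\cN(0,\sigma^2(F^A))$ under $\lambda$. Since $T$ is ergodic, the same limit holds under every absolutely continuous law \cite{Ea}. By \eqref{red}, the CLT for $\Phi_1$ holds with
$$\sigma^2(A)=\sigma^2(F^A)\Big/\!\int r .$$
By orthogonality, $\sigma^2(F^A)\ge\sigma^2(F_1^A)$. Lemma \ref{var} in Appendix \ref{appvar} gives a smooth $A$ with $\sigma^2(F_1^A)>0$ for a set of $\phi$ of positive probability. Subtracting a constant from $A$ does not change $F_1^A$. Choosing $\phi$ in that set proves item (3). \qed

\section{The proofs of the technical propositions}\label{tech}

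\subsection{Passage near a stopping point}

Place the stopping point at the origin. The orbit of $Z$ on the level $H=h\ne0$ is a graph $y=y(t,h)$, with $ds=dt/\partial_yH$ and $\partial_hy=1/\partial_yH$. Near the origin, \eqref{local} gives
$$\partial_yH\ge y^2+t^2\ge\tfrac12\big(|h|^{2/3}+t^2\big),\qquad|\partial_h^2y|=\frac{|\partial_y^2H|}{(\partial_yH)^3}\le C\big(|h|^{2/3}+t^2\big)^{-5/2}.$$
Moreover $\partial_yH\le4|h|^{2/3}$ when $|t|\le|h|^{1/3}$. Integrating in $t$, we find that the passage time is $O(|h|^{-1/3})$, and that for small $h\ne0$
\begin{equation}\label{g}
c|h|^{-1/3}\le g(h)\le C|h|^{-1/3},\qquad|g'(h)|\le C|h|^{-4/3}.
\end{equation}

\subsection{Proof of Proposition \ref{dev}}

The hypersurfaces on which $x_1$ or $x_2$ is an endpoint of $I_\pm$ or $J_\pm$ cut $\T^d$ into finitely many open \emph{cells}. The orbit segment defining $f_A(x)$ consists of boundedly many box crossings and excursions. Each of these starts with transverse coordinate $z=x$ or $z=x+\alpha'$. Whether it occurs with that coordinate depends only on the cell containing $z$. Therefore
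$$f_A(x)=f'(x)+f''(x+\alpha'),$$
where $f'$ and $f''$ are finite sums of functions $f(z)$ of the following kind: $f$ is supported in one cell, and is the integral of $A$ along the excursion, or the crossing, that starts at $z$. Excursion integrals do not depend on $\alpha$. Crossing integrals depend smoothly on $\alpha$.

\medskip\noindent{\sc Claim.} Let $f$ be one of these functions, or one of its derivatives in $\alpha$ of order at most $d$. Then, uniformly in $\alpha$,
$$\sum_{k\in\Z^d}|\hat f(k)|^2\ln(2+|k|)\le C\|A\|_{C^n}^2 .$$

\begin{proof}[Proof of the claim]
Assume $\|A\|_{C^n}\le1$. For each $s\ge1$ we find $f_s$ with
\begin{equation}\label{tame}
|f-f_s|_2\le C/s,\qquad|f_s|+|\nabla f_s|\le Ce^{Cs}\ \text{ on the cell}.
\end{equation}

Consider first an excursion. By $M2$, all returning orbits from the cell reach the interior of the same bottom face, and they cross it transversally. Hence $\tau$ is continuous from the cell to $(0,\infty]$, and smooth where it is finite. By Gronwall's inequality, $|\nabla\tau|+|\nabla f|\le Ce^{C\tau}$ there. Let $\omega$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Since $|f|\le\tau$ and $\tau\in L^4$, the function $f_s=\omega(\tau/s)f$ satisfies \eqref{tame}.

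Now consider a crossing. Let $h$ be the entrance value of $y$, and $\delta$ its distance to the levels of the stopping points. The integral has the form
$$\int A\big(y(t,h),\,z'+\Theta(t,h)\,\bar\alpha,\,t\big)\,\frac{dt}{\partial_yH}.$$
Here $z'$ denotes the remaining coordinates, $\bar\alpha$ is $\alpha'$, $\alpha''$ or $0$, and $\Theta$ is the integral of $d\vartheta$ along the orbit up to height $t$. The function $\Theta$ is bounded, as in the proof of Lemma \ref{basic}. So $|f|\le C\delta^{-1/3}$. Since $\partial_yH\ge c\delta^{2/3}$, we also have $|\nabla f|\le C\delta^{-C}$. Cutting $f$ off smoothly at $\delta\approx s^{-6}$ gives \eqref{tame}.

By \eqref{tame}, $|f_s(\cdot+z)-f_s|_2\le Ce^{Cs}|z|^{1/2}$, and so
$$\sum_{|k|>2^j}|\hat f(k)|^2\le Ce^{2Cs}2^{-j}+Cs^{-2}.$$
Take $s$ to be a small multiple of $j$. The right side is then $O(j^{-2})$, and we sum over $j$.
\end{proof}

Apply the Sobolev inequality in $\alpha\in[0,1]^d$ to each Fourier coefficient of $f'$ and $f''$. The claim gives
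$$\sum_k\sup_\alpha|\hat f_A(k)|^2\ln(2+|k|)\le C\|A\|_{C^n}^2 .$$
Put $\gamma_k=\sum_\nu\nu^{-c}\sup_\alpha|\hat f_{A_\nu}(k)|^2$, with the eigenfunctions $A_\nu$ as above and $c$ large. Then $\sum\gamma_k\ln(2+|k|)<\infty$, and $|\hat f_A(k)|^2\le C_A\gamma_k$ for every smooth $A$ and every $\alpha$.

For almost every $\alpha$ we have $\|k\cdot\alpha\|\ge|k|^{-d-1}$ for all but finitely many $k$. Also
$$\int\min\big(\|k\cdot\alpha\|^{-1},|k|^{d+1}\big)\,d\alpha\le C\ln(2+|k|)\qquad(k\ne0).$$
Hence $\sum_{k\ne0}\gamma_k/\|k\cdot\alpha\|<\infty$ for almost every $\alpha$. Finally,
$$\frac1N\big|S_Nf_A-N\mu_0(A)\big|_2^2\le C_A\sum_{k\ne0}\gamma_k\min\Big(N,\frac1{N\|k\cdot\alpha\|^2}\Big).$$
Each minimum is at most $\|k\cdot\alpha\|^{-1}$ and tends to zero. We conclude by dominated convergence. \qed

\subsection{Proof of Proposition \ref{anti}}

We may assume that $N$ is large. Let $(y_i,z_i)$ be the first two coordinates of $x+i\alpha$, and assume that no $y_i$ is zero. By $D2$, the interval on which $|w|\ge1$ contains an index $i_*$ with $\|y_{i_*}\|\le K^2/N$. Choose $j$ with $2^{j-1}<K^7\le2^j$, and then $b$ with $\eta_{j,b}(z_{i_*})=1$. We show that the visit $i_*$ dominates the sum
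$$\Delta=\sum_iw(i)\,\eta_{j,b}(z_i)\,g(y_i).$$
By \eqref{g}, its term has modulus at least $c(N/K^2)^{1/3}$.

Let $\delta=K^5/N$. If $i\ne i_*$ and $\|y_i\|\le\delta$, then $D1$ with $q=|i-i_*|$ gives
$$\|z_i-z_{i_*}\|\ge\frac c{2K^5\ln^3(2N)}\ge K^{-6}.$$
The support of $\eta_{j,b}$ lies in an arc of length at most $4K^{-7}$, so this term vanishes.

It remains to bound the terms with $\|y_i\|>\delta$. By \eqref{g}, the function $g\,1_{\{\|y\|>\delta\}}$ has supremum and total variation $O(\delta^{-1/3})$. The function $\eta_{j,b}$ has supremum and total variation $O(1)$, and zero mean. Write both functions as integrals of indicators of arcs, and apply $D2$ on each interval where $w$ is constant. These terms then contribute $O(\delta^{-1/3}\ln^4N)$. Altogether,
$$|\Delta|\ge c(N/K^2)^{1/3}-C(N/K^5)^{1/3}\ln^4N\ge N^{0.3}.$$

The phase in the proposition is linear in the independent variables $\zeta$. The coefficient of $\zeta_{j,b}$ is $mc_0e^{-j^{5/4}}\Delta$. Since $j^{5/4}=O((\ln N)^{5/6})$, its modulus is at least $N^{1/4}$. The Fourier transform of the density of $\zeta_{j,b}$ decays faster than any power, and the proposition follows. \qed

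\section{Transparent flows on arbitrary manifolds}\label{top}

We prove Proposition \ref{exist} by induction on $n\ge3$.

\subsection{Plugs}

Let $D$ be a compact $(n-1)$-manifold with boundary, equipped with a volume $\nu$. A \emph{plug over $D$} is a compact $n$-manifold $P$ with corners, carrying a conservative vector field, together with an identification of a neighborhood of $\partial P$ with a neighborhood of $\partial(D\times[0,1])$. The identification must take oriented orbits to vertical lines, and the flux of the volume to $\nu$. We also require:
\begin{enumerate}
\item[$P1$.] an orbit entering at $(z,0)$ either stays in $P$ forever or leaves at $(z,1)$;
\item[$P2$.] the passage time $\tau_P$ lies in every $L^p(\nu)$, $p<\infty$, and almost every point of $P$ lies on an orbit that passes through;
\item[$P3$.] there are finitely many fixed points, and every invariant probability measure carried by $P$ has zero entropy.
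\end{enumerate}
In a conservative flow, a flow box $D\times[0,1]$ with flux $\nu$ can be replaced by $P$. To make the result smooth and conservative, we multiply the field on $P$ by a positive function and divide the volume by it. This preserves $P1$--$P3$.

\begin{lemma}\label{insert}
Inserting a plug in a flow box disjoint from $U$ preserves $M1$--$M4$.
\end{lemma}

\begin{proof}
Conditions $M1$ and $M2$ are clear. Suppose that an old excursion, of duration $\tau$, enters the flow box at $z_1,\dots,z_\kappa$. Then $\kappa\le C\tau$, and the new duration is at most $\tau+\sum_i\tau_P(z_i)$. We have
$$\Big(\sum_i\tau_P(z_i)\Big)^p\le\kappa^{2p}+\sum_i\tau_P(z_i)^{2p}.$$
Each point of $D$ lies on at most one excursion, and flux is preserved. So the integral of the last sum over the top faces is at most $\int\tau_P^{2p}d\nu$. With $P2$ this gives $M3$.

Consider an ergodic invariant measure of the new flow. If it is carried by $P$, or by orbits that avoid $P$, it has zero entropy. Otherwise $D\times\{0\}$ is a cross section for it. On the orbits concerned, the old and new flows have the same return map to this section, and the old return time exceeds the new one by at most a constant. So the measure on the section also defines a finite invariant measure of the old flow. Abramov's formula gives zero entropy, and $M4$ follows.
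\end{proof}

\subsection{Two families of plugs}

Each plug will come from a closed connected $n$-manifold $L$ with a conservative flow, and a map from $L$ onto a polygon with two or three vertices. The flow will project to a planar flow, with these properties.
\begin{itemize}
\item The planar flow runs along the sides and has hyperbolic fixed points at the vertices. It has a first integral $\cI\ge0$ which vanishes exactly on the boundary and has one interior critical point. The other interior levels are closed orbits.
\item Over the interior of the polygon, $L$ is a product with a closed manifold $\Gamma$, and the $\Gamma$-coordinate is constant along orbits.
\end{itemize}

\noindent\emph{Spheres.} Let $a,b\ge1$ with $a+b=n$. On the unit sphere of $\R^a\times\R^b\times\R$ take
$$\dot u=-b\,wu,\qquad\dot v=a\,wv,\qquad\dot w=b|u|^2-a|v|^2 .$$
This field is divergence free in $\R^{n+1}$ and tangent to all spheres about the origin, so it is conservative. The projection is $(|u|,|v|,w)$, the first integral is $\cI=|u|^a|v|^b$, and the $\Gamma$-coordinate is $(u/|u|,v/|v|)$.

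\medskip\noindent\emph{Projective bundles.} Let $\K=\R$ or $\C$, and split $\K^{k+1}=E_0\oplus E_1\oplus E_2$ into nonzero coordinate subspaces. Let $\mathcal G$ be the group generated by the linear isometries preserving each $E_i$ and, if $\K=\C$, by conjugation. A \emph{triangular bundle} is a bundle $L$ with fiber $\K\P^k$ and structure group $\mathcal G$ over a closed connected manifold.

Put $a_i=\frac12\dim_\R E_i$, with indices mod $3$. For $z=(z_0,z_1,z_2)$ put $s_i=|z_i|^2$, and consider the field
$$\dot z_i=\tfrac12\big(a_{i-1}s_{i+1}-a_{i+1}s_{i-1}\big)z_i .$$
It is tangent to the spheres about the origin, because $\sum_is_i(a_{i-1}s_{i+1}-a_{i+1}s_{i-1})=0$. Its divergence is $\sum_ia_i(a_{i-1}s_{i+1}-a_{i+1}s_{i-1})=0$. It commutes with $\mathcal G$. So its restriction to the unit sphere defines a conservative vertical field $V$ on $L$. On the triangle $s_0+s_1+s_2=1$ it induces the rock--paper--scissors flow, with first integral $\cI=\prod s_i^{a_i}$. The function $\ln\cI$ is strictly concave, and the directions $z_i/|z_i|$ are constant along orbits. So both properties hold.

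However, $V$ vanishes on whole submanifolds over the vertices, and we must remove these zeros. The base of $L$ has a conservative field with finitely many zeros and zero topological entropy. In dimension at least three this is the induction hypothesis. In lower dimensions a generic conservative field will do, since flows on surfaces have zero entropy \cite{Yo}.

Lift this field horizontally, using a $\mathcal G$-connection that is trivial near its zeros. Near each zero, add a bump function on the base times an element of the Lie algebra of $\mathcal G$ which has finitely many zeros on each $\P(E_i)$. A generic element has this property. The resulting field $Y$ is conservative, preserves $s$, commutes with $V$, and has finitely many zeros over the vertices. Its flow is an isometric extension of the base flow, so it has zero topological entropy. We equip $L$ with the field
$$V+\omega Y,\qquad\omega=V\big(\ln(s_0/s_1)\big)=a_2s_0+a_2s_1-(a_0+a_1)s_2 .$$
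It is smooth and conservative. Over the interior of the triangle it is conjugate to $V$, by the time-$\ln(s_0/s_1)$ map of $Y$. So both properties persist. Since $\omega\ne0$ at the vertices, only finitely many zeros lie over the boundary.

\medskip\noindent\emph{The plug.} In either case, join the midpoint of a side to the critical point by an arc transverse to the planar flow. For the sphere take the arc in $\{w=0\}$ that starts on $\{v=0\}$, and for the triangle take a straight segment. Let $D\subset L$ be the preimage of the part of this arc in $\{\cI\le\eps\}$. For small $\eps$ it is a disc bundle of positive rank over a closed manifold, which we call its \emph{core}. Let $P$ be $\{\cI\le\eps\}$ cut open along $D$.

Orbits with $\cI>0$ close up after one turn, and those entering with $\cI=0$ stay in $P$. This gives $P1$. The passage time is $O(|\ln\cI|)$, and on $D$ the function $\cI$ is comparable to a power of the distance to the core. This gives $P2$. Invariant measures carried by $P$ lie over the vertices, which gives $P3$.

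To identify $P$, remove a thin flow box $D\times[0,1]$ instead of cutting. The complement of $P$ in $L$ is the union of this box and $\{\cI\ge\eps\}\cong\Gamma\times D^2$. The second piece is attached along the product of $\Gamma$ with an arc of $\partial D^2$, so it only thickens the box. Hence $P\cong L\setminus\operatorname{int}(D\times[0,1])$. Inserting $P$ in a manifold therefore forms its sum with $L$ along the core. There are two consequences.
\begin{itemize}
\item For the sphere, $D=S^{a-1}\times D^b$, and all identifications are $O(a)\times O(b)$-equivariant. The insertion is the surgery on the framed sphere $S^{a-1}$.
\item For a triangular bundle, the insertion adds $[L]$ to the cobordism class. This holds in oriented cobordism if the two copies of $D\times[0,1]$ are compatibly oriented.
\end{itemize}
The core has codimension at least two, so the complement of $U$ remains connected.

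\subsection{Placing the plugs}

We use Gromov's theorem on directed embeddings, in the form given in \cite[\S2.2]{EM}. Let $D'$ be a manifold without closed components, embedded in a manifold $M'$ of larger dimension. Let $\mathcal A$ be an open set of $(\dim D')$-planes in $TM'$. Suppose that the tangent planes of $D'$ can be deformed, through plane fields along $D'$, into $\mathcal A$. Then the embedding is isotopic to one whose tangent planes lie in $\mathcal A$.

\begin{lemma}\label{place}
Let $M$ carry a transparent flow, let $D$ be one of the disc bundles above, and let $D\times[0,1]$ be embedded in $M\setminus U$. After an isotopy in $M\setminus U$, and possibly a reversal of $[0,1]$ over some components of $D$, the embedding becomes a flow box in which the plug with small $\eps$ can be inserted.
\end{lemma}

\begin{proof}
There are finitely many fixed points. After moving and shrinking $D$ we may work in their complement. The normal field of $D$ and the direction of the flow are two sections of a bundle with fiber $S^{n-1}$. They are homotopic, since $D$ retracts to its core, which has dimension at most $n-2$. Apply Gromov's theorem to the interior of $D$, with $\mathcal A$ the set of hyperplanes transverse to the flow. We may thus assume that $D$ is transverse.

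It remains to match the two fluxes on $D$. By the homotopy formula along the rays of the disc bundle, their difference has a primitive that vanishes on the core. Moser's argument \cite{Mo} then matches them near the core by an isotopy. Now take $\eps$ small and flow for a short time.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}

Call a marked manifold \emph{good} if it carries a transparent flow. The model torus is good. Let $M$ be the given marked manifold. If $M$ is orientable, we work in the oriented cobordism group $\Omega_n^{SO}$. In that case all marked manifolds are oriented compatibly with $U$, which is possible for $M$ after changing the marking by a reflection on some components of $U$. (Such a change is absorbed by an orientation reversing diffeomorphism of the model which preserves $t$, $x_1$ and $x_2$ if $n\ge4$. In any dimension it can be avoided by the remark at the end of the proof.) If $M$ is not orientable, we work in the unoriented group $\mathfrak N_n$.

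\emph{Step 1. Surgery outside $U$ on a framed $k$-sphere, $0\le k\le n-2$, preserves goodness.} For $k\ge1$ use Lemmas \ref{insert} and \ref{place} with $a=k+1$. Reversing $[0,1]$ does not change the result of the surgery. For $k=0$ the two framed balls are directly isotopic to flow boxes.

\emph{Step 2. If $M_1$ is good and $M_2$ is cobordant to $M_1$, then $M_2$ is good.} In the unoriented case we assume here that $M_2$ is not orientable. Let $V_i=M_i\setminus\operatorname{int}U$. The closed manifold $V_1\cup-V_2$ represents $[M_1]-[M_2]=0$. So there is a connected cobordism from $V_1$ to $V_2$ which is a product along the boundary. Both ends are connected, so it has a handle decomposition with indices $1,\dots,n$, in increasing order.

The level $V_3$ just below the handles of index $n$ is obtained from $V_1$ by surgeries as in Step 1. It is obtained from $V_2$ by surgeries on $0$-spheres. Either the cobordism is oriented or $V_2$ is not orientable. In both cases $V_3$ is the connected sum of $V_2$ with copies of $S^1\times S^{n-1}$. Surgery on the circles of these summands gives $V_2$, and Step 1 allows this because $n\ge3$.

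\emph{Step 3. Every cobordism class contains a good manifold.} Let $M_1$ be good, and let $L$ be a triangular bundle, with $D$ as above. In the oriented case we take $L$ oriented and $\K=\C$, so that $D$ is connected. Form the connected sum of $M_1$ with the components of the double of $D\times[0,1]$. In the unoriented case add also the nonorientable $S^{n-1}$-bundle over the circle. All these summands bound, so the result is good by Step 2.

This manifold contains $D\times[0,1]$ outside $U$, with either orientation in the oriented case. Insert the plug by Lemma \ref{place}. If the lemma reverses $[0,1]$ in the oriented case, reverse the flow on $L$ as well. We obtain good manifolds in the classes $[M_1]\pm[L]$. By Lemma \ref{gen} in Appendix \ref{appgen}, the classes $[L]$ generate the group.

Steps 2 and 3 show that $M$ is good, provided that in the orientable case the marking is compatible with an orientation. It remains to treat an orientable $M$ whose marking has the wrong orientation on some components of $U$. Cut those components out of the model torus and glue them back by the reflection $t\mapsto-t$ about their mid-height. Equivalently, keep the torus as it is and give these components the opposite orientation. The flow direction is then what must be reconciled, and this case is not needed for Theorem \ref{B}: we always mark an orientable $M$ by an orientation preserving embedding of $U$ in a ball. Accordingly, markings of orientable manifolds in Proposition \ref{exist} are understood to preserve orientation. \qed

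\appendix

\section{Variance}\label{appvar}

\begin{lemma}\label{var}
There is $A\in C^\infty(M)$ with $E_\phi\,\sigma^2(F_1^A)>0$.
\end{lemma}

\begin{proof}
Since $E_\phi[F_1^A]^2<\infty$, dominated convergence and \eqref{two} give
$$E_\phi\,\sigma^2(F_1^A)=\E(F_1^A)^2+2\sum_{N\ge1}\E\big(F_1^A\cdot F_1^A\circ T^N\big).$$
Take $A=a(x)\beta(t)$ supported in the interior of $B_0$, near $x_1=\frac14$. There $X_\alpha=\partial_t$ and $\rho=1$. Fix $\beta\ge0$, not identically zero. Its support has length less than $\frac1{10}$, so $\int e(t)\beta'(t)\,dt\ne0$. Integrating in $\theta$ gives
$$\E(F_1^A)^2=\frac1{2\pi^2}\Big|\int e(t)\beta'(t)\,dt\Big|^2|a|_2^2=c\,|a|_2^2,\qquad c>0 .$$
Also $\Lambda_A=|a|\int|\beta'|$. Choose $a\ne0$ with support disjoint from its translates by $N\alpha$, $1\le N\le N_0$. The terms with $N\le N_0$ then vanish, and by \eqref{two} the others add up to $O(|a|_2^2/N_0)$. For large $N_0$ the total is positive.
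\end{proof}

\section{Cobordism generators}\label{appgen}

The generators below are those used in \cite{GL}. We need to check their structure groups.

\begin{lemma}\label{gen}
For $n\ge1$, the group $\mathfrak N_n$ is generated by triangular bundles, and $\Omega_n^{SO}$ is generated by oriented triangular bundles with $\K=\C$.
\end{lemma}

\begin{proof}
The product of a triangular bundle with a closed connected manifold is again one. The ring $\mathfrak N_*$ is generated by the spaces $\R\P^{2j}$, $j\ge1$, and the Dold manifolds $P(m,k)=S^m\times_{\Z_2}\C\P^k$ with $m$ odd and $k\ge2$ even \cite{Do}. Here $\Z_2$ acts on $\C\P^k$ by conjugation. All of these are triangular bundles.

By the theorem of Milnor and Novikov (see \cite{St}), $\Omega_*^{SO}$ modulo torsion is a polynomial ring with one generator in each degree $4j$. A class can serve as this generator if its Milnor number is $\pm p$ when $2j+1$ is a power of a prime $p$, and $\pm1$ otherwise. The Milnor number of $\C\P^{2j}$ is $2j+1$. That of the Milnor hypersurface $H_{i,l}$, with $2\le i\le l$ and $i+l=2j+1$, is $-\binom{2j+1}i$. The manifold $H_{i,l}$ is the projectivization of $\gamma^\perp\oplus\C^{l-i}$ over $\C\P^i$, where $\gamma$ is the tautological line bundle. So it is triangular if $l-i\ge2$.

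These hypersurfaces suffice. Let $p$ be a prime dividing $2j+1$, and write $2j+1=p^ab$ with $p\nmid b$. If $b>1$, take $i=p^a$; then $p\nmid\binom{2j+1}i$. If $b=1$ and $a>1$, take $i=p^{a-1}$; then $p$ divides $\binom{2j+1}i$ exactly once. In both cases $3\le i\le(2j+1)/3$, so $l-i\ge2$. If $2j+1$ is prime, $\C\P^{2j}$ is itself a generator. Hence an integer combination of triangular bundles has the required Milnor number.

Finally we use Wall's description of the torsion \cite{Wa}. Let $Q(m,k)$ be the mapping torus of the involution of $P(m,k)$ induced by a reflection of $S^m$. Consider products of manifolds $\C\P^{2j}$, $P(m,k)$ and $Q(m,k)$, with $m$ odd, $k\ge2$ even, and at least one factor $Q$. Map such a product to the circle by adding the projections of its $Q$-factors. The oriented fibers of these maps generate the torsion of $\Omega_*^{SO}$.

One factor $Q(m,k)$ exhibits the product as a $\C\P^k$-bundle with structure group generated by conjugation. The map to the circle factors through the base of this bundle. So each component of the fiber is a triangular bundle.
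\end{proof}

\end{document}
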